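# Topological Hochschild homology of quotients of DVRs by attaching one cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and Nikolaus identified the ring $\mathrm{THH}_*(A/\pi^k)$, for a discrete valuation ring $A$ with perfect residue field of characteristic $p$, with the homology of an explicit differential graded algebra. We give a short proof: we map that algebra to $\mathrm{THH}(A/\pi^k)$ by choosing a single chain, and apply Nakayama's lemma. The argument gives an equivalence of $\mathbb E_1$-algebras, and it also applies to complete regular local rings of any dimension. An appendix proves the classical input, Bökstedt's theorem for $\mathbb F_p$.

## 1. Introduction

Let $A$ be a discrete valuation ring with uniformizer $\pi$ and perfect residue field $\kappa$ of characteristic $p$. Put $W=W(\kappa)$. The completion of $A$ is $W[[z]]/(\phi)$, with $z\mapsto\pi$. In mixed characteristic, $\phi$ is the minimal polynomial of $\pi$ over $W$, multiplied by any unit. In equal characteristic we take $\phi=p$, so that $\phi'=0$. We write $\langle y\rangle$ for a divided power algebra and $\Lambda$ for an exterior algebra.

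**Theorem 1.** *Let $R=A/\pi^k$ with $k\ge1$. As an $\mathbb E_1$-algebra over $R$, the spectrum $\mathrm{THH}(R)$ is equivalent to the dg algebra*
$$R[x]\langle y\rangle\otimes\Lambda(d\pi),\qquad |x|=|y|=2,\quad |d\pi|=1,$$
$$\partial x=\phi'(\pi)\,d\pi,\qquad \partial y^{[i]}=k\pi^{k-1}y^{[i-1]}d\pi,\qquad \partial(d\pi)=0.$$
*In particular, $\mathrm{THH}_*(R)$ is isomorphic as a graded ring to the homology of this dg algebra.*

### Previous work

The last sentence of Theorem 1 is the main theorem of Krause and Nikolaus [KN, Theorem 5.2]. Before that, Bökstedt [Bö] had treated $\mathbb F_p$ and $\mathbb Z$, Lindenstrauss and Madsen [LM] had treated complete DVRs of mixed characteristic, and Brun [Br] had computed the groups $\mathrm{THH}_*(\mathbb Z/p^k)$.

The proof in [KN] is the simplest that I know of for the full statement. It starts from Bökstedt's theorem
$$\mathrm{THH}_*(\mathbb F_p)=\mathbb F_p[x],\qquad |x|=2,\tag{B}$$
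and has four further stages.

1. It proves periodicity for the $p$-completion of $\mathrm{THH}(A/\mathbb S[z])$, using spherical Witt vectors and treating mixed and equal characteristic separately (Proposition 2.1, Theorem 3.1).
2. It computes $\mathrm{THH}_*(R/\mathbb S[z])$ (Proposition 3.7).
3. It constructs a multiplicative spectral sequence from relative to absolute THH (Propositions 4.1 and 7.1).
4. It finds the differentials by comparison with the spectral sequences for $A$ and for $\mathbb Z[z]/z^k$ (Lemmas 3.6, 4.2 and 5.1).

Later treatments of the ring $A$ itself [LW, Be] also pass through relative THH.

### What is new

We replace these four stages by one observation: $\mathrm{THH}(R)$ is obtained from an ordinary Hochschild complex by attaching a single associative cell of dimension two. The attaching map lies in degree one, where THH is the module of Kähler differentials.

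The deduction of Theorem 1 from (B) is in §§2–3. It uses no relative periodicity theorem, spectral sequence, spherical Witt vectors or completed spectra, and it has no case distinction. It also gives two stronger conclusions.

* It identifies the $\mathbb E_1$-algebra $\mathrm{THH}(R)$, whereas [KN] identifies its homotopy ring.
* It computes $p$-adic THH of complete regular local rings with perfect residue field in every dimension (§4). In dimensions at least three, this was left open in [KN, §9].

The use of the ring spectrum $\mathbb S[z]/z^k$, the specialization $z\mapsto0$, and the reading of (B) as a freeness statement are taken from [KN]; see also [BMS]. No result of [KN] is used. The appendix proves (B), so that no computation of THH is assumed. A reader who accepts Bökstedt's 1985 theorem can skip it.

### Conventions

Tensor products of ring and module spectra are derived. We use three standard formal facts.

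* On $\mathbb E_\infty$-rings, $\mathrm{THH}(R)=R\otimes_{R\otimes_{\mathbb S}R}R$ preserves pushouts.
* For a commutative ring $R$, there are natural isomorphisms $\mathrm{THH}_1(R)\cong\mathrm{HH}_1(R/\mathbb Z)\cong\Omega^1_{R/\mathbb Z}$. Each group is $I/I^2$, where $I$ is the ideal of the diagonal.
* A commutative dg ring $C$ defines an $\mathbb E_\infty$-ring, and $\mathbb E_1$-algebras over it are modelled by associative dg $C$-algebras [HA, Theorem 4.1.8.4]. We write $\pi_*$ for their homology.

## 2. Attaching one cell

Let $C$ be a connective $\mathbb E_\infty$-ring such that $R=\pi_0C$ is an Artinian local ring with residue field $\kappa$. We use Nakayama's lemma in the following form.

> **(N)** Let $M$ be a $C$-module with no homotopy below degree $j$. Then $\pi_j(\kappa\otimes_CM)=\pi_jM/\mathfrak m\,\pi_jM$, and lifts of generators of this vector space generate $\pi_jM$. Consequently, on connective modules, $\kappa\otimes_C-$ detects connectivity and equivalences.

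No finiteness is needed, because the maximal ideal $\mathfrak m$ is nilpotent.

**Lemma 2.** *Let $C$ be a nonnegatively graded commutative dg ring with $\pi_0C$ as above, and let $B$ be a connective $\mathbb E_1$-algebra over $C$. Suppose that $\pi_*(\kappa\otimes_CB)$ is a polynomial algebra over $\kappa$ on one class of degree two. Let $\omega\in C_1$ be any cycle whose class generates the kernel of $\pi_1C\to\pi_1B$. Then, as $\mathbb E_1$-algebras over $C$,*
$$B\simeq\big(C[x],\ \partial x=\omega\big),\qquad |x|=2.$$

*Proof.* Represent $B$ by a dg $C$-algebra, and let $Q$ be the cone of the unit $C\to B$. The lowest homotopy group of $\kappa\otimes_CQ$ is $\kappa$, in degree two. By (N), $Q$ has no homotopy below degree two, and $\pi_2Q$ is generated by one element $\xi$ whose image in $\pi_2(\kappa\otimes_CQ)$ is nonzero.

The boundary of $\xi$ generates the kernel of $\pi_1C\to\pi_1B$. Two generators of a cyclic module over a local ring differ by a unit, so we may rescale $\xi$ to have boundary $[\omega]$. Then $\xi$ is represented by a chain $b\in B_2$ with $\partial b=\omega\cdot1$.

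A polynomial algebra on one even generator is also the free associative algebra on that generator. Hence $x\mapsto b$ defines a map of dg $C$-algebras
$$f\colon (C[x],\ \partial x=\omega)\longrightarrow B.$$
The source is semifree over $C$, so its base change to $\kappa$ is $\kappa[x]$ with zero differential. The induced ring map $\kappa[x]\to\pi_*(\kappa\otimes_CB)$ is nonzero on $x$, by the choice of $\xi$. It is therefore an isomorphism. By (N), $f$ is an equivalence. ∎

We will check the hypothesis using the familiar extension of (B) to a perfect field $\kappa$:
$$\mathrm{THH}_*(\kappa)=\kappa[x].\tag{B$'$}$$
To deduce it, put $T=\mathrm{THH}(\mathbb F_p)$. Applying $\mathbb F_p\otimes_T-$ to the map $T\otimes_{\mathbb F_p}\kappa\to\mathrm{THH}(\kappa)$ gives $\kappa\to\mathrm{HH}(\kappa/\mathbb F_p)$. Now $\kappa$ is a filtered union of smooth $\mathbb F_p$-algebras, and $\Omega^1_{\kappa/\mathbb F_p}=0$. So this last map is an equivalence by the Hochschild–Kostant–Rosenberg theorem. Then (N), with $C=T$, gives (B′).

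## 3. Proof of Theorem 1

Let $\mathbb S_k$ be the suspension spectrum of the pointed monoid $\{0,1,z,\dots,z^{k-1}\}$, in which $z^k=0$. It is an $\mathbb E_\infty$-ring with an augmentation $\mathbb S_k\to\mathbb S$ sending $z$ to $0$, and
$$\mathbb Z\otimes_{\mathbb S}\mathbb S_k=P:=\mathbb Z[z]/z^k.$$
Map $P$ to $R$ by $z\mapsto\pi$. We apply Lemma 2 to the natural map
$$C:=R\otimes_{\mathbb S_k}\mathrm{THH}(\mathbb S_k)\longrightarrow B:=\mathrm{THH}(R).$$

**The ring $C$.** By base change,
$$C=R\otimes_P\mathrm{HH}(P/\mathbb Z)=R\otimes_{P\otimes_{\mathbb Z}P}P.$$
Write $P\otimes_{\mathbb Z}P=P[w]/w^k$. In $P[w]$ we have $w^k=(w-z)q$, where $q=\sum_{i+j=k-1}w^iz^j$. Both factors are monic in $w$. Multiplication by $w-z$ and by $q$, alternately, therefore gives a free resolution of $P$ over $P[w]/w^k$. As in Tate [Ta], this resolution is the commutative dg algebra
$$(P[w]/w^k)\langle y\rangle\otimes\Lambda(e),\qquad \partial e=w-z,\quad \partial y^{[i]}=q\,y^{[i-1]}e.$$
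Tensoring with $R$ sets $w=z=\pi$, and gives
$$C\simeq R\langle y\rangle\otimes\Lambda(e),\qquad \partial e=0,\quad \partial y^{[i]}=k\pi^{k-1}y^{[i-1]}e.$$
The class of $e$ comes from $[w-z]=dz\in\mathrm{HH}_1(P/\mathbb Z)$, so it maps to $d\pi\in\pi_1B=\Omega^1_{R/\mathbb Z}$.

**The base change to $\kappa$.** Since $\pi$ is a nonzerodivisor in $A$, we have $R=A\otimes_{\mathbb Z[z]}P$. Hence
$$R\otimes_{\mathbb S_k}\mathbb S=R\otimes_P\mathbb Z=A\otimes_{\mathbb Z[z]}\mathbb Z=\kappa.$$
It follows that $C\otimes_{\mathrm{THH}(\mathbb S_k)}\mathbb S=\kappa$. Since THH preserves pushouts,
$$B\otimes_C\kappa=\mathrm{THH}(R)\otimes_{\mathrm{THH}(\mathbb S_k)}\mathrm{THH}(\mathbb S)=\mathrm{THH}(\kappa).$$
By (B′), its homotopy ring is $\kappa[x]$.

**The attaching class.** Every element of $W$ has the form $a^p+pb$. So the module spanned by the values of a derivation on $W$ is $p$-divisible. As $p$ is nilpotent in $R=W[z]/(\phi,z^k)$, we get
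$$\pi_1B=\Omega^1_{R/\mathbb Z}=\Omega^1_{R/W}=R\,d\pi\big/\big(\phi'(\pi)\,d\pi,\ k\pi^{k-1}d\pi\big).$$
On the other hand, $\pi_1C=Re/(k\pi^{k-1}e)$. Thus $\omega=\phi'(\pi)e$ generates the kernel of $\pi_1C\to\pi_1B$.

Lemma 2 now gives $\mathrm{THH}(R)\simeq(C[x],\ \partial x=\phi'(\pi)e)$. Writing $d\pi$ for $e$, this is Theorem 1. ∎

## 4. Complete regular local rings

This section is a further application and is not needed for Theorem 1.

Let $A$ be a complete regular local ring with perfect residue field $\kappa$ of characteristic $p$. Choose a regular system of parameters $a=(a_1,\dots,a_d)$. By Cohen's structure theorem, $A=W[[z_1,\dots,z_d]]/(\phi)$ with $z_i\mapsto a_i$.

**Theorem 3.** *There is an equivalence of $\mathbb E_1$-algebras over $A$*
$$\mathrm{THH}(A)^\wedge_p\simeq A[x]\otimes\Lambda(da_1,\dots,da_d),\qquad \partial x=\omega:=\sum_i\frac{\partial\phi}{\partial z_i}(a)\,da_i,\quad \partial(da_i)=0.$$

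*Proof.* Dundas and Morrow [DM, Theorem 0.2 of the arXiv version] prove the following. If $A$ is a Noetherian $\mathbb Z_{(p)}$-algebra and $A/p$ is finite over its subring of $p$-th powers, then the homotopy groups of $B=\mathrm{THH}(A)^\wedge_p$ are finitely generated over $A^\wedge_p$. This applies here, with $A^\wedge_p=A$. Both (N) and the proof of Lemma 2 remain valid over a Noetherian local ring when all homotopy groups are finitely generated.

Repeat §3 with $\mathbb S[z_1,\dots,z_d]=\Sigma^\infty_+\mathbb N^d$ in place of $\mathbb S_k$. The Koszul resolution gives $C=A\otimes\Lambda(da_1,\dots,da_d)$ with zero differential. Since $a$ is a regular sequence, $\kappa\otimes_C\mathrm{THH}(A)=\mathrm{THH}(\kappa)$. The same holds for $B$, because $p$ acts invertibly on the cofibre of $\mathrm{THH}(A)\to B$.

The module $\pi_1B$ is the Ext-$p$-completion of $\Omega^1_{A/\mathbb Z}$. For every finitely generated $A$-module $M$ we therefore have $\mathrm{Hom}_A(\pi_1B,M)=\mathrm{Der}(A,M)$. Such derivations vanish on $W$, as in §3, and are $\mathfrak m$-adically continuous by the Leibniz rule. So $\pi_1B$ and $(\bigoplus_iA\,da_i)/A\omega$ corepresent the same functor on finitely generated modules. Hence $\omega$ generates the kernel of $\pi_1C\to\pi_1B$, and Lemma 2 applies. ∎

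For $d=1$ in mixed characteristic, this recovers the groups $A/n\phi'(\pi)$ in degrees $2n-1$ found in [LM].

## Appendix. A proof of Bökstedt's theorem

The proof of (B) in [KN, §1] quotes the homology of $\Omega^2S^3$, the dual Steenrod algebra, and their Dyer–Lashof operations. The proof below uses none of these. For other proofs that avoid Dyer–Lashof operations, see [BGMN, §5], [Ka] and [FK].

The additive part follows the functor homology method of Franjou, Lannes and Schwartz [FLS], using the complexes of Troesch [Tr] in the spirit of Touzé [To]. That method does not by itself give the product, as the introduction to [FK] explains. We obtain the product by lifting the coproduct to characteristic zero, an argument I have not seen elsewhere.

Put $\mathbb F=\mathbb F_p$, $E=\mathbb F\otimes_{\mathbb S}\mathbb F$, $T=\mathbb F\otimes_E\mathbb F$ and $T_*=\pi_*T$.

### Setup

A *functor* will mean a functor $F$ from finite-dimensional $\mathbb F$-vector spaces to $\mathbb F$-vector spaces, with $F(0)=0$. Let $K_m$ be the standard simplicial vector space $K(\mathbb F,m)$. The stable derived functor
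$$F^{\rm st}=\operatorname{colim}_m\Sigma^{-m}F(K_m)$$
is a connective $\mathbb F$-bimodule spectrum, that is, an $E$-module. The two actions come from the source and the target of $F$. The Dold–Puppe suspension theorem [DP] says that $\pi_jF^{\rm st}=\pi_{j+m}F(K_m)$ for $m\ge j+2$, for every $F$.

The identity functor gives the bimodule $\mathbb F$. The reduced linearization $V\mapsto\widetilde{\mathbb F}[V]$ gives the free bimodule $E$. In particular, the homotopy groups of $E$ are finite.

Put $F^\#(V)=F(V^*)^*$, and define, contravariantly in $F$, the connective spectrum
$$h(F)=\mathbb F\otimes_E(F^\#)^{\rm st}.$$
It has three properties.

**(a)** *It takes short exact sequences to cofibre sequences and direct sums to products. Hence it takes sequential colimits to limits.* Exactness is clear. Stabilization preserves products because the stable range is independent of $F$. The functor $\mathbb F\otimes_E-$ preserves products of connective modules because $\mathbb F$ has an $E$-cell structure with finitely many cells in each dimension.

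**(b)** *If $F$ and $G$ have finite-dimensional values, then $h(F\otimes G)=0$.* Indeed, $F^\#(K_m)\otimes G^\#(K_m)$ has no homotopy below degree $2m$. This is a form of Pirashvili's vanishing lemma.

**(c)** *We have $h(\mathrm{id})=T$ and $h(J)=\mathbb F$*, where $J(V)$ is the space of functions $V^*\to\mathbb F$ that vanish at $0$. Indeed, $J^\#(V)=\widetilde{\mathbb F}[V]$.

Write $S=\bigoplus_{n\ge0}S^n$ for the symmetric algebra, $S^+$ for its augmentation ideal, and $g_n=h(S^n)$. Thus $g_1=T$. The $p$-th power map $\mathrm{Fr}\colon S^n\to S^{pn}$ induces $g_{pn}\to g_n$.

### Step 1. The limit $\lim_r g_{p^r}$ is a retract of $\mathbb F$

Let $\wp$ and $\psi$ be the natural algebra endomorphisms of $S(V)$ given on $v\in V$ by $\wp(v)=v-v^p$ and $\psi(v)=-v^p$. Fix a basis $(v_i)$ of $V$. The elements $\wp(v^\alpha)v^\beta$ with all $\beta_i<p$ form a basis of $S(V)$, since their top-degree terms are $\pm v^{p\alpha+\beta}$. So $\wp$ is injective, and evaluation of polynomials gives an exact sequence
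$$0\to N\to S^+/\wp S^+\to J\to0,$$
where $N$ has as a basis the elements with $\alpha\neq0$ and $\beta\ne0$.

Filter $N$ by degree. Then filter each graded piece, in finitely many steps, by powers of the ideal $(v_i^p)$. These filtrations are natural. Their quotients are the functors $S^i\otimes\bar S^j$ with $i,j\ge1$, where $\bar S=S/(v_i^p)$. So $h(N)=0$, and $h(\wp)\colon h(S^+)\to h(S^+)$ has fibre $h(J)=\mathbb F$.

The map $\wp$ is the composite of the coproduct $S\to S\otimes S$, the map $1\otimes\psi$, and multiplication. So on $S^+$ the difference $\wp-(1+\psi)$ factors through $S^+\otimes S^+$. By (a) and (b), $h(1+\psi)$ also has fibre $\mathbb F$.

Now $1+\psi$ preserves $\bigoplus_rS^{p^r}$ and the sum of the remaining $S^n$. On the former it is $1-\mathrm{Fr}$, and the fibre of $h(1-\mathrm{Fr})$ there is $\lim_rg_{p^r}$. This proves the claim.

### Step 2. A filtration of $g_n$

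*The spectrum $g_n$ has a finite filtration, beginning with $g_{pn}\to g_n$, whose quotients are $\Sigma^{2in}g_{pn}$ for $0\le i<p$.*

Consider modules over the Hopf algebra $\mathbb F[d]/d^p$, with $d$ primitive. Summands of free modules are free, and so are tensor products with a free factor. Let $U$ be free of rank one, with basis $u_i=d^iu_0$ of weight $i$, for $0\le i<p$.

For $0<i<p$, both $S^iU$ and $\Lambda^iU$ are summands of $U^{\otimes i}$, hence free. For $m\ge p$, the exact Koszul complex
$$0\to S^{m-p}U\to S^{m-p+1}U\otimes\Lambda^{p-1}U\to\cdots\to S^{m-1}U\otimes U\to S^mU\to0$$
therefore has free middle terms. Up to free summands, taking a syzygy replaces a Jordan block of size $a$ by one of size $p-a$. So $S^mU$ and $S^{m-p}U$ have equally many nonfree blocks. This number is one if $p\mid m$, and zero otherwise.

When $p\mid m$, the element $u_0^m$ spans a trivial summand, complementary to the part of positive weight. Thus $S(U)$ is the direct sum of $\mathbb F[u_0^p]$ and a free module, compatibly with degree and weight.

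Let $X^w(V)$ be the weight $w$ part of $S^{pn}(V\otimes U)$. Since $S(V\otimes U)\cong S(U)^{\otimes\dim V}$, the graded module $X^*(V)$ is the sum of $\mathrm{Fr}(S^nV)\subset X^0(V)=S^{pn}V$ and a free module. On a free module, $\ker d=\operatorname{im}d^{p-1}$ and $\ker d^{p-1}=\operatorname{im}d$. We obtain Troesch's finite resolution
$$0\to S^n\xrightarrow{\mathrm{Fr}}X^0\xrightarrow{d}X^1\xrightarrow{d^{p-1}}X^p\xrightarrow{d}X^{p+1}\xrightarrow{d^{p-1}}X^{2p}\to\cdots.$$

Here $X^w$ is the sum of the functors $S^{m_0}\otimes\cdots\otimes S^{m_{p-1}}$ with $\sum m_i=pn$ and $\sum im_i=w$. By (b), $h$ kills every summand except those in which some $m_i$ equals $pn$. That summand has weight $ipn$, so it lies in cohomological degree $2in$. Applying $h$ proves the claim.

### Step 3. The groups

In this step $n$ and $m$ are powers of $p$. By Step 2, the map $g_{pn}\to g_n$ is an isomorphism on homotopy in degrees at most $2n-2$. So the same holds for $\lim_rg_{p^r}\to g_n$. Since $\pi_0g_1=\mathbb F$, Step 1 shows that the limit is $\mathbb F$. Hence $\tau_{\le2m-2}\,g_m=\mathbb F$ for all $m$.

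Iterating Step 2 filters $g_n$ with quotients $\Sigma^{2in}g_m$, for $0\le i<m/n$. Fix a range of degrees and take $m$ large. In that range, the $i$-th quotient contributes only one copy of $\mathbb F$, in the even degree $2in$, so all connecting maps vanish. Therefore, for $j\ge 0$,
$$\pi_jg_n=\begin{cases}\mathbb F&\text{if }2n\mid j,\\0&\text{otherwise.}\end{cases}\tag{1}$$
In particular, $T_*$ is one-dimensional in each nonnegative even degree and zero in odd degrees. Moreover $\pi_*g_n\to T_*$ is injective, since the cofibre of $g_n\to g_1$ is built from even suspensions of $g_n$.

### Step 4. The product

For an $E$-module $M$, inserting the unit in the middle gives a natural map
$$\mathbb F\otimes_EM\to\mathbb F\otimes_E\mathbb F\otimes_EM\simeq T\otimes_{\mathbb F}(\mathbb F\otimes_EM).$$
For $M=\mathbb F$ this induces the coproduct $\Delta\colon T_*\to T_*\otimes T_*$, a counital ring map.

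Let $n$ be a power of $p$. By naturality, $\Delta$ takes $\pi_*g_n$ into $T_*\otimes\pi_*g_n$. By (1), the subspace $\pi_*g_n$ contains $T_{2n}$ and vanishes in degrees strictly between $0$ and $2n$. Hence
$$T_{2n}\text{ consists of primitive elements when $n$ is a power of }p.\tag{2}$$

We now lift to $Z=\mathbb Z_{(p)}$. Make $Z$ an algebra over $\mathbb S[z]=\Sigma^\infty_+\mathbb N$ by $z\mapsto p$, and put
$$\tilde E=Z\otimes_{\mathbb S[z]}Z,\qquad \tilde T=Z\otimes_{\tilde E}Z.$$
The spectrum $\tilde E$ is the cofibre of a self-map of $Z\otimes_{\mathbb S}Z$. By Serre's finiteness theorem its homotopy groups are finitely generated over $Z$, and hence so are those of the bar construction $\tilde T$.

Base change along $z\mapsto0$ takes $Z,\tilde E,\tilde T$ to $\mathbb F,E,T$. Thus $T=\tilde T/p$. Since $T_*$ is even, the long exact sequence and finite generation show that $\tilde T_*$ is free of rank one in each nonnegative even degree and zero otherwise. The construction above then gives a counital ring map $\tilde\Delta\colon\tilde T_*\to\tilde T_*\otimes_Z\tilde T_*$ that reduces to $\Delta$ modulo $p$.

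Let $x$ generate $\tilde T_2$. It is primitive for degree reasons. We show by induction that $x^n$ generates $\tilde T_{2n}$. Let $n\geq2$, choose a generator $u$ of $\tilde T_{2n}$, and write $x^n=cu$. By the inductive hypothesis,
$$\tilde\Delta u=u\otimes1+1\otimes u+\sum_{0<j<n}c_j\,x^j\otimes x^{n-j}$$
with $c_j\in Z$. Comparing with $\tilde\Delta(x^n)=(x\otimes1+1\otimes x)^n$ gives
$$c\,c_j=\binom nj\qquad(0<j<n).$$
If $n$ is not a power of $p$, one of these binomial coefficients is a unit, so $c$ is a unit. If $n$ is a power of $p$, then $p$ divides every $c_j$ by (2), while $p$ divides $\binom n{n/p}$ exactly once. Again $c$ is a unit.

Hence $\tilde T_*=Z[x]$, and $T_*=\mathbb F_p[x]$. This proves (B). ∎

## References

* **[Be]** J. D. Berman, *Ramification and descent in homotopy theory and derived algebraic geometry*, arXiv:2112.14568.
* **[BGMN]** C. Barwick, S. Glasman, A. Mathew, T. Nikolaus, *K-theory and polynomial functors*, arXiv:2102.00936.
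* **[BMS]** B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).
* **[Bö]** M. Bökstedt, *The topological Hochschild homology of $\mathbb Z$ and $\mathbb Z/p$*, preprint, Bielefeld, 1985.
* **[Br]** M. Brun, *Topological Hochschild homology of $\mathbb Z/p^n$*, J. Pure Appl. Algebra 148 (2000).
* **[DM]** B. I. Dundas, M. Morrow, *Finite generation and continuity of topological Hochschild and cyclic homology*, Ann. Sci. Éc. Norm. Supér. 50 (2017); arXiv:1403.0534.
* **[DP]** A. Dold, D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier 11 (1961).
* **[FK]** A. Fonarev, D. Kaledin, *Bökstedt periodicity generator via K-theory*, arXiv:2107.03753.
* **[FLS]** V. Franjou, J. Lannes, L. Schwartz, *Autour de la cohomologie de Mac Lane des corps finis*, Invent. Math. 115 (1994).
* **[HA]** J. Lurie, *Higher Algebra*, 2017.
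* **[Ka]** D. Kaledin, *Trace theories, Bökstedt periodicity and Bott periodicity*, arXiv:2004.04279.
* **[KN]** A. Krause, T. Nikolaus, *Bökstedt periodicity and quotients of DVRs*, arXiv:1907.03477. Numbering refers to the 2019 version.
* **[LM]** A. Lindenstrauss, I. Madsen, *Topological Hochschild homology of number rings*, Trans. Amer. Math. Soc. 352 (2000).
* **[LW]** R. Liu, G. Wang, *Topological cyclic homology of local fields*, arXiv:2012.15014.
* **[Ta]** J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957).
* **[To]** A. Touzé, *Troesch complexes and extensions of strict polynomial functors*, Ann. Sci. Éc. Norm. Supér. 45 (2012).
* **[Tr]** A. Troesch, *Une résolution injective des puissances symétriques tordues*, Ann. Inst. Fourier 55 (2005).
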